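\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{TTheorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\PHP}{\mathrm{PHP}}
\newcommand{\FPHP}{\mathrm{FPHP}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\DD}{\mathcal{D}}

\begin{document}
\title{Nullstellensatz degrees of pigeonhole principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
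We determine the Nullstellensatz degree of the pigeonhole principle over every field.
In a fixed positive characteristic it is $n/2+O(\log n)$ for $n$ holes, and its exact
value is given by a formula in $p$-adic digits.
\end{abstract}

\maketitle

\section*{Introduction}

The Nullstellensatz proof system was introduced by Beame, Impagliazzo,
Kraj\'{\i}\v{c}ek, Pitassi and Pudl\'ak (\cite{BIKPP}). A {\it refutation} of a system of
polynomials $f_1,\ldots,f_r$ is an identity $1=\sum g_if_i$, and its degree is
$\max\deg(g_if_i)$. The least degree of a refutation is the {\it Nullstellensatz degree}
of the system. The basic test case is the pigeonhole principle. For $m>n\ge1$, the
system $\PHP^m_n$ in the variables $x_{ia}$ ($1\le i\le m$, $1\le a\le n$) consists of
\[
1-\sum_{a}x_{ia},\qquad x_{ia}x_{ja}\quad(i\ne j).
\]
The functional version $\FPHP^m_n$ also contains $x_{ia}x_{ib}$ $(a\neq b)$ and
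$x_{ia}^2-x_{ia}$. Beame, Cook, Edmonds, Impagliazzo and Pitassi proved a lower bound of
order $\sqrt n$ for the degree, and used it to separate classes of search problems
(\cite{BCEIP}; see also \cite{B}). Linear lower bounds are now known for this system, for
its variants on graphs (\cite{MN}), and for other uniform systems (\cite{Ri}).

In this paper we compute the Nullstellensatz degrees of $\PHP^m_n$ and $\FPHP^m_n$
exactly. The best earlier bound is due to Razborov (\cite{R}).

\begin{TTheorem}[Razborov]
Over any field and for any $m>n$, a refutation of $\FPHP^m_n$ has degree at least
$n/2+1$. This holds even in the stronger system of polynomial calculus.
\end{TTheorem}

Impagliazzo, Pudl\'ak and Sgall simplified the proof and gave a matching upper bound for
{\it polynomial calculus} in sufficiently large characteristic (\cite{IPS}). Their upper
bound does not carry over to Nullstellensatz refutations: in characteristic zero a simple
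averaging argument shows that the obvious refutation, of degree $n+1$, is optimal. In
characteristic $p$ one cannot average. As far as we know, the position of the degree
between $n/2+1$ and $n+1$ has not been determined, even asymptotically and even for $p=2$.

For an integer $d=\sum_{i\ge0}d_ip^i$ with $0\le d_i<p$, put
\[
\mu_p(d)=d_0+\sum_{i\ge1,\ d_i\ne0}\bigl(2d_i(p^i-1)+1\bigr).
\]
Put also $\mu_0(d)=d$. Our result is the following.

\begin{TTheorem}[cf. Theorem~\ref{main}]
Let $k$ be a field of characteristic $p\ge0$ and let $m>n\ge1$. The Nullstellensatz
degrees of $\PHP^m_n$ and $\FPHP^m_n$ over $k$ are both equal to
\[
D_p(n)=\min\{\,d\mid \mu_p(d)>n\,\}.
\]
\end{TTheorem}

Let us compare this with Razborov's bound. Suppose $p>0$. For $d\ge1$ we have
\[
1\le 2d-\mu_p(d)=d_0+\sum_{i\ge1,\ d_i\neq0}(2d_i-1)\le(2p-3)(1+\log_pd).
\]
Apply the left inequality to $d=D_p(n)$ and the right one to $d=D_p(n)-1\le n$. This gives
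\[
\frac n2+1\ \le\ D_p(n)\ \le\ \frac n2+1+\Bigl(p-\frac32\Bigr)(1+\log_pn).
\]
Thus Razborov's bound is {\it asymptotically sharp for Nullstellensatz refutations in every
positive characteristic}, already with $n+1$ pigeons. For even $n$ it is attained precisely
when $n/2+1$ is a power of $p$.

Two further features of the formula deserve mention. First, $\mu_2(d)$ is the exponent of
$2$ in $(2d)!$. So in characteristic two the degree is the least $d$ such that $2^{n+1}$
divides $(2d)!$. Second, a digit $d_i\ne0$ with $i\ge1$ enters with the weight $2d_i-1$.
This is the lowest degree in which the additive group $\Ga$ has cohomology of weight
$d_ip^i$.

The paper has two sections. In Section 1 we translate the problem into the nilpotence of
one element of a graded algebra, and we obtain the upper bound from the cohomology of
$\Ga$. In Section 2 we prove the lower bound by means of tilting modules, and we end with
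examples. The duality between refutations and designs that we use comes from \cite{BCEIP}
and \cite{B}. Modular representation theory was applied to such questions by Ajtai and
Kraj\'{\i}\v{c}ek (\cite{A}, \cite{K}). Divisibility of binomial coefficients by $p$ is
known to govern the bijective pigeonhole principle, which we do not treat (\cite{BR}). For
$d$ a power of $p$, the obstruction in Section 1 is essentially the one found for
order-invariant protocols by Casta\~neda and Rajsbaum (\cite{CR}). Splitting a degree along
its $p$-adic digits is a familiar device (cf. \cite{T}).

\vspace{1mm}

{\bf Notation and conventions.}
We write $[n]=\{1,\ldots,n\}$. A {\it matching} from $[m]$ to $[n]$ is a partial injection
$\pi$, regarded as a set of pairs $(i,a)$, and $x_\pi=\prod_{(i,a)\in\pi}x_{ia}$. The
letter $k$ denotes a field of characteristic $p\ge0$. Modules over algebraic groups are
rational. Complexes are graded cohomologically, so $X[-i]$ is the module $X$ placed in
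degree $i$.

\section{$d$-designs}

Designs are the linear functionals that witness the absence of a refutation
(\cite{BCEIP}, \cite{B}). In this section we remove the number of pigeons from the problem
and then bound the degree of a design (cf. Corollary~\ref{upper}).

\begin{Definition}
A {\it $d$-design from $[m]$ to $[n]$} is a $k$-valued function $c$ on the matchings of size
at most $d$ with the following properties:
\begin{enumerate}
\item $c(\emptyset)=1$.
\item $\sum_{a\notin\im\pi}c(\pi\cup\{(i,a)\})=c(\pi)$ whenever $|\pi|<d$ and
$i\notin\dom\pi$.
\end{enumerate}
\end{Definition}

\begin{Definition}
Put $e=X_1+\cdots+X_n$ in the free algebra $k\langle X_1,\ldots,X_n\rangle$. Let $A_n$ be
the graded quotient of this algebra by the ideal generated by the words with a repeated
letter and the commutators $eX_a-X_ae$.

An {\it ordered $d$-design on $n$ letters} is a linear form $c$ on the span of the words of
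length at most $d$ which vanishes on words with a repeated letter and satisfies $c(1)=1$ and
\begin{equation}\label{delete}
c(uev)=c(uv)\qquad\text{for all words $u,v$ with }|u|+|v|<d.
\end{equation}
\end{Definition}

\begin{Remark}\label{ord}
An ordered $d$-design on $n$ letters exists if and only if $e^d\ne0$ in $A_n$. Indeed, on
words of length $d$ an ordered design factors through $A_n$, and it takes the value $1$ on
$e^d$. Conversely, given a linear form $\varphi$ on $A_n$ with $\varphi(e^d)=1$, put
$c(u)=\varphi(ue^{d-|u|})$.
\end{Remark}

\begin{Theorem}\label{design}
Let $m>n\ge1$ and $d\ge0$.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\item Each of $\PHP^m_n$ and $\FPHP^m_n$ has Nullstellensatz degree greater than $d$ if and
only if there is a $d$-design from $[m]$ to $[n]$. This condition does not depend on $m$.
It holds if $e^d\ne0$ in $A_n$, and for $p>0$ it is equivalent to $e^d\neq0$.
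\item If $p>0$ and $e^d\ne0$ in $A_n$, then $n\ge\mu_p(d)$.
\end{enumerate}
\end{Theorem}

All these conditions concern linear systems with coefficients in the prime field, so they
depend on $k$ only through $p$. We prove (a) and (b) in turn.

\subsection{Removing the pigeons}

Suppose that $\PHP^m_n$ has no refutation of degree at most $d$. Then there is a linear form
$\varphi$ on the polynomials of degree at most $d$ with $\varphi(1)=1$ which kills the
multiples of the members of $\PHP^m_n$. Applying $\varphi$ to $x_\pi(1-\sum_ax_{ia})$, we see
that $c(\pi)=\varphi(x_\pi)$ is a $d$-design.

Conversely, let $c$ be a $d$-design. For a monomial $g$ of degree at most $d$, put
$\varphi(g)=c(\pi)$ if the variables occurring in $g$ form a matching $\pi$, and
$\varphi(g)=0$ otherwise. Then $\varphi$ kills the multiples of the quadratic members of
$\FPHP^m_n$. It also kills $g(1-\sum_ax_{ia})$ when $\deg g<d$. This is clear if $g$ does
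not give a matching. If $g$ gives $\pi$ and $i\notin\dom\pi$, it is the design property. If
$i\in\dom\pi$, only $a=\pi(i)$ contributes to the sum, and it contributes $c(\pi)$. So
$\FPHP^m_n$, and a fortiori $\PHP^m_n$, has no refutation of degree at most $d$.

Designs can be composed. Let $c$ be a $d$-design from $[l]$ to $[m]$ and $c'$ a $d$-design
from $[m]$ to $[n]$, and put
\[
c''(\rho)=\sum_{\dom\pi=\dom\rho}c(\pi)\,c'(\rho\circ\pi^{-1}).
\]
For $|\rho|<d$ and $i\notin\dom\rho$ we have
\[
\sum_ac''(\rho\cup\{(i,a)\})
=\sum_\pi\sum_{j\notin\im\pi}c(\pi\cup\{(i,j)\})\sum_ac'(\rho\pi^{-1}\cup\{(j,a)\})
=c''(\rho).
\]
So $c''$ is a $d$-design from $[l]$ to $[n]$. Now a $d$-design from $[n+1]$ to $[n]$ gives
one from $[n+1+l]$ to $[n+l]$ for every $l$: assign the $l$ new pigeons to the $l$ new holes
by a fixed bijection, and give the value zero to matchings incompatible with it. By
composition we obtain $d$-designs from $[m]$ to $[n]$ for all $m>n$. Conversely, a design
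can be restricted to $n+1$ pigeons. Hence existence is independent of $m$.

An ordered $d$-design $c$ gives a $d$-design from any $[m]$ by the rule
\begin{equation}\label{rule}
\{(i_1,a_1),\ldots,(i_l,a_l)\}\longmapsto c(X_{a_1}\cdots X_{a_l})
\qquad(i_1<\cdots<i_l).
\end{equation}
For the converse let $k=\mathbb{F}_p$, and take a $d$-design from $[m]$ with $m$ very large.
Colour each set $\{i_1<\cdots<i_l\}$, $l\le d$, by the value of the design as a function of
$(a_1,\ldots,a_l)$. The number of colours does not depend on $m$. By Ramsey's theorem there
is a set of $d$ pigeons whose subsets of any given size have the same colour. On this set
\eqref{rule} defines an ordered $d$-design. By Remark~\ref{ord}, this proves (a).

\subsection{Invariant differential forms}

Let $p>0$ and let $c$ be an ordered $d$-design on $n$ letters. If $d\ge1$, then
$c(X_a)\neq0$ for some $a$, and $u\mapsto c(X_au)/c(X_a)$ is an ordered $(d-1)$-design on
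the other $n-1$ letters. We have $\mu_p(d)=\mu_p(d-d_0)+d_0$. After $d_0$ such steps we may
therefore assume $d_0=0$.

We use two resolutions of the trivial $\Ga$-module $k$. Let $F=k\langle y,\delta y\rangle$
be the free differential graded algebra on an element $y$ of degree $0$. Let $z\in\Ga$ act
by $y\mapsto y+z$, $\delta y\mapsto\delta y$. We call the length of a word its {\it weight}.
The part of weight $l$ is the $l$-th tensor power of the acyclic complex $ky\to k\,\delta y$.
Hence $F$ and its part $F_{\le d}$ of weight at most $d$ are resolutions of $k$. The map
\[
y^{a_0}\,\delta y\,y^{a_1}\cdots\delta y\,y^{a_j}\longmapsto y_0^{a_0}\cdots y_j^{a_j}
\]
identifies $F^j$ with $k[y_0,\ldots,y_j]=k[y_0]\otimes k[y_1-y_0,\ldots,y_j-y_0]$. This is an
injective $\Ga$-module. Thus the complex of invariants of $F$ computes $H^*(\Ga,k)$, with its
grading by the action of scalars.

The second resolution is the complex $\Omega$ of differential forms
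$\sum_If_I\,\delta t_I$ in the variables $t_1,\ldots,t_n$ such that $f_I$ is a multilinear
polynomial in the $t_a$ with $a\notin I$. It is the tensor product of the complexes
$k\oplus kt_a\to k\,\delta t_a$, so it resolves $k$. Here $z\in\Ga$ acts by
$t_a\mapsto t_a+z$ for all $a$.

Define $\Phi:F_{\le d}\to\Omega$ by substituting
\[
y=\sum_at_aX_a,\qquad \delta y=\sum_a\delta t_a\,X_a
\]
and applying $c$ to the words in the $X_a$. The result lies in $\Omega$ because $c$ kills
words with a repeated letter. The map $\Phi$ commutes with $\delta$, and $\Phi(1)=1$.
Translating the $t_a$ by $z$ adds $ze$ to $\sum t_aX_a$. So \eqref{delete} shows that $\Phi$
is $\Ga$-equivariant.

The cohomology of $\Ga$ is as follows (\cite{CPSK}, \cite[I.4.27]{J}):
\[
H^*(\Ga,k)=
\begin{cases}
k[\xi_0,\xi_1,\ldots]&(p=2),\\
\Lambda(\xi_0,\xi_1,\ldots)\otimes k[\eta_1,\eta_2,\ldots]&(p>2).
\end{cases}
\]
Here $\xi_i$ has degree $1$, $\eta_i$ has degree $2$, and both have weight $p^i$. The class
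$\prod_{d_i\ne0}\xi_i\eta_i^{d_i-1}$ is therefore nonzero (no $\eta_i$ occurs if $p=2$). It
has weight $d$ and degree
\[
j=\sum_{d_i\ne0}(2d_i-1)=2d-\mu_p(d).
\]
Represent it by an invariant cocycle $\omega\in F^j$ of weight $d$. Since $F$ is an
injective resolution, there is a map of resolutions $\Psi:\Omega\to F$, and $\Psi\Phi$ is
equivariantly homotopic to the inclusion $F_{\le d}\subset F$. Hence $\Phi(\omega)\neq0$.

Let $f_I$ be a nonzero coefficient of $\Phi(\omega)$. It is a translation invariant
multilinear polynomial, homogeneous of degree $d-j$, in the $n-j$ variables indexed by
$S=[n]\setminus I$. Choose $B\subset S$ such that $\prod_{a\in B}t_a$ occurs in $f_I$.
Evaluating at indicator vectors, we get
\[
0\neq f_I(1_B)=f_I(1_B-1_S)=\pm f_I(1_{S\setminus B}).
\]
So $S\setminus B$ has at least $d-j$ elements. Thus $n-j\ge2(d-j)$, that is,
$n\ge\mu_p(d)$. This proves (b), and Theorem~\ref{design}. \qed

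\begin{Corollary}\label{upper}
The Nullstellensatz degrees of $\PHP^m_n$ and $\FPHP^m_n$ are equal, and they are at most
$D_p(n)$.
\end{Corollary}

\begin{proof}
For $p>0$ this is Theorem~\ref{design}. For $p=0$ note that there is no $(n+1)$-design,
since $c(\emptyset)$ would be a sum over the injections $[n+1]\to[n]$.
\end{proof}

\section{Nullstellensatz Degrees of Pigeonhole Principles}

In this section we construct designs which show that Corollary~\ref{upper} is sharp.

\begin{Theorem}\label{main}
Let $k$ be a field of characteristic $p\ge0$. Then $e^d\ne0$ in $A_n$ if and only if
$n\ge\mu_p(d)$. For all $m>n\ge1$, the Nullstellensatz degrees of $\PHP^m_n$ and
$\FPHP^m_n$ over $k$ are equal to $D_p(n)$.
\end{Theorem}

The essential case is that of an integer $d$ with a single nonzero digit. Until the proof of
Theorem~\ref{main} we assume that $k$ is {\it algebraically closed of characteristic $p>0$},
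and we fix a power $q=p^\ell$ with $\ell\ge1$.

Let $V$ have basis $v_1,\ldots,v_{n+2}$ and let $G=GL(V)$. We write $\Delta(\lambda)$,
$\nabla(\lambda)$ and $T(\lambda)$ for the Weyl module, the dual Weyl module and the
indecomposable tilting module of highest weight $\lambda$. A {\it good filtration} has
quotients of the form $\nabla(\lambda)$, which we call its {\it factors}. We use the
following standard facts, for $G$ and for its Levi subgroups and $SL_2$
(\cite{D}, \cite[II.4 and II.E]{J}).

\begin{enumerate}
\renewcommand{\labelenumi}{(T\arabic{enumi})}
\item $\operatorname{Ext}^i(\Delta(\kappa),\nabla(\lambda))$ is $k$ if $i=0$ and
$\kappa=\lambda$, and is zero otherwise. The space $\Hom(\Delta(\kappa),X)$ consists of the
vectors of weight $\kappa$ in $X$ fixed by the upper unitriangular group.
\item Having a good filtration and being tilting are preserved by tensor products, direct
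summands and restriction to Levi subgroups. The modules $V$ and $V^*$ are tilting.
\item A tilting module is isomorphic to its contravariant dual. There are maps
$\Delta(\lambda)\hookrightarrow T(\lambda)\twoheadrightarrow\nabla(\lambda)$. The cokernel
of the first has a Weyl filtration, and the kernel of the second has a good filtration.
\item A finite-dimensional module with a good filtration has a finite left resolution by
tilting modules. By (T1), morphisms in the derived category between bounded complexes of
tilting modules are homotopy classes of chain maps.
\end{enumerate}

The module $T=T(n,0,\ldots,0)$ is a direct summand of $V^{\otimes n}$, and it contains
$v_1^{\otimes n}$. We shall find our designs inside $T$. The main step is the following.

\begin{Proposition}\label{rows}
Let $1\le r\le p-1$ and $n=\mu_p(rq)=2r(q-1)+1$. Then every factor $\nabla(\lambda)$ of $T$
satisfies $\lambda_2\le n-rq$.
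\end{Proposition}

The proof needs three lemmas. For $s=1,2$ write $V=V'\oplus V''$, where $V'$ is spanned by
the first $s$ basis vectors and $V''$ by the others. Let $P_s=L_sU_s$ be the stabilizer of
$V'$, with $L_s=GL(V')\times GL(V'')$. The Lie algebra $\uu_s$ of $U_s$ is abelian, with
basis the matrix units $E_{ab}$, $a\le s<b$. The {\it level} of a weight $\nu$ is
$\sum_{b>s}\nu_b$.

For $J\subset\{s+1,\ldots,n+2\}$, let $X_J$ be the sum of the weight spaces $X_\nu$ with
$\nu_b=1$ for $b\in J$ and $\nu_b=0$ for all other $b>s$. Let $C_J(X)$ be the corresponding
part of the Chevalley--Eilenberg complex $\Lambda^\bullet\uu_s^*\otimes X$. In all our
modules the weights satisfy $\nu_b\ge0$ for $b>s$, so
\[
C^i_J(X)=\bigoplus_{I\subset J,\ |I|=i}(V'^*)^{\otimes I}\otimes X_{J\setminus I}.
\]
For $s=1$ and $X=V^{\otimes n}$ this is the augmented chain complex of a chessboard complex
(cf. \cite{BLVZ}).

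\begin{Lemma}\label{cell}
Let $\lambda$ be a partition of $n$. Let $Z_s$ be the dual Weyl module of $L_s$ of highest
weight $\lambda$, and let $Y_s=\ind_{L_s}^{P_s}Z_s=k[U_s]\otimes Z_s$.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item There is an injection of $P_s$-modules $\nabla(\lambda)\to Y_s$. It is bijective in
levels at most $n-\lambda_2$ if $s=1$, and in levels at most $n-\lambda_1-\lambda_3$ if
$s=2$.
\item As a complex of $GL(V')$-modules, $C_J(Y_s)$ is the direct sum of $(Z_s)_J$, in degree
$0$, and a contractible complex.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i). The module $\nabla(\lambda)$ is induced from $Z_s$ along the opposite parabolic
subgroup. Restriction to the big cell gives the injection. Weyl's formula writes the
character of $\nabla(\lambda)$ as an alternating sum of the characters of the modules $Y_s$
attached to the weights $\sigma\cdot\lambda$, where $\sigma$ runs over the minimal coset
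representatives for $L_s$. For $\sigma\neq1$ the level of $\sigma\cdot\lambda$ exceeds that
of $\lambda$ by at least $\lambda_s-\lambda_{s+1}+1$. So the two characters agree in levels
at most $\sum_{b>s}\lambda_b+\lambda_s-\lambda_{s+1}$.

(ii). The Chevalley--Eilenberg complex of $Y_s$ is the de Rham complex of $U_s$ tensored
with $Z_s$. Hence $C_J(Y_s)$ is the direct sum, over $J'\subset J$, of the complexes
$\bigotimes_{b\in J'}(V'^*\stackrel{\sim}{\to}V'^*)\otimes(Z_s)_{J\setminus J'}$.
\end{proof}

From here to the end of the proof of Proposition~\ref{rows}, the symbols $V'$, $V''$, $X_J$
and $C_J$ refer to $s=2$. We identify $SL(V')$ with $SL_2$, and we index its modules by
dimension: $\nabla_N=\operatorname{Sym}^{N-1}V'$ and $\Delta_N=\nabla_N^*$.

\begin{Lemma}\label{vanish}
Let $\lambda$ be a partition of $n$, let $|J|=j$ with $n\ge3j-2$, and let $i\ge1$. If
\[
H^i\bigl(\Hom_{SL_2}(\Delta_N,C_J(\nabla(\lambda)))\bigr)\ne0,
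\]
then $N\ge n+1-3j+4i$.
\end{Lemma}

\begin{proof}
Put $l=j-i$. The terms of degree at least $i-1$ involve only the levels at most $l+1$ of
$\nabla(\lambda)$. By Lemma~\ref{cell} for $s=2$, the hypothesis forces
$n-\lambda_1-\lambda_3\le l$. Therefore
\[
\lambda_3\le\lambda_2\le l,\qquad\lambda_1\ge n-2l.
\]

Let $U_{12}$ be the root subgroup of $E_{12}$. The complex in the statement consists of the
$U_{12}$-invariants of $GL(V')$-weight $(\kappa_1,\kappa_2)$, where $\kappa_1+\kappa_2=n-j$
and $\kappa_1-\kappa_2=N-1$. We have $\kappa_1\ge(n-j)/2\ge j-1\ge\lambda_2$. The weights of
$V'^*$ have nonpositive coordinates. So only the weight spaces $\nabla(\lambda)_\nu$ with
$\nu_1\ge\kappa_1\ge\lambda_2$ are involved. By Lemma~\ref{cell} (i) for $s=1$, we may
replace $\nabla(\lambda)$ by $Y_1$.

Write $U_2=U'\times U''$, where $U'$ and $U''$ lie in the first and second rows
respectively. Let $\Gamma=U_{12}\ltimes U_2=U_1\rtimes U''$. As a $\Gamma$-module,
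\[
Y_1=\ind_{U''}^{\Gamma}Z_1=\ind_{U_2}^{\Gamma}Y',\qquad Y'=k[U']\otimes Z_1.
\]
Evaluation at the identity, $Y_1\to Y'$, commutes with $U_2$ and with the diagonal torus. By
the tensor identity it induces an isomorphism of complexes $C_J(Y_1)^{U_{12}}\cong C_J(Y')$.

The Chevalley--Eilenberg complex of $Y'$ is the tensor product of the de Rham complex of $U'$
with the Chevalley--Eilenberg complex of $Z_1$ over the Lie algebra of $U''$. The part of
the first factor that is multilinear in a nonempty set of coordinates is acyclic. All
weights of the second factor have first coordinate $\lambda_1$. Hence $\kappa_1=\lambda_1$,
and
\[
N=2\lambda_1-(n-j)+1\ge n+1+j-4l=n+1-3j+4i.\qedhere
\]
\end{proof}

Call an $SL_2$-module with a good filtration {\it $t$-large} if all its factors $\nabla_N$
have $N>t$. Let $\DD_t$ be the class of objects of the bounded derived category of
$SL_2$-modules which are isomorphic to a bounded complex of tilting modules whose term of
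degree $0$ is $t$-large. By (T4) and the mapping cone construction, $\DD_t$ is closed under
extensions.

\begin{Lemma}\label{sl2}
Let $1\le t\le2q$, $N<(2p-2)q$ and $i\ge-1$. If $(\lfloor N/q\rfloor-i-1)q\ge t$, then
$\nabla_N[-i]\in\DD_t$.
\end{Lemma}

\begin{proof}
We use induction on $i$. For $i=-1$, a left resolution as in (T4) has no term in degree $0$.
Let $i\ge0$ and write $N=bq+f$ with $0\le f<q$. Then $b\le2p-3$ and $(b-1)q\ge t$. Put
$X=\nabla_{bq}\otimes\nabla_2^{\otimes f}$. The exact sequences
\begin{equation}\label{pieri}
0\to\nabla_{M-1}\to\nabla_M\otimes\nabla_2\to\nabla_{M+1}\to0
\end{equation}
give an exact sequence $0\to K\to X\to\nabla_N\to0$, where $K$ has a good filtration with
factors $\nabla_M$, $(b-1)q<M<N$. By induction $K[1-i]\in\DD_t$. So it suffices to resolve
$X$ by $t$-large tilting modules.

Let $(\,\cdot\,)^{[\ell]}$ denote the $\ell$-th Frobenius twist. The exact functor
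$\nabla_q\otimes(\,\cdot\,)^{[\ell]}$ takes $\nabla_b$ to $\nabla_{bq}$ and preserves
tilting modules (\cite[II.3.19 and II.E.9]{J}). If $b\le p$, then $\nabla_b$ is tilting, so
$X$ itself is tilting and $t$-large. If $b>p$, then $\nabla_b$ is the quotient of a tilting
module by the tilting module $\nabla_{2p-b}$. Thus $X$ is the quotient of a tilting module by
the tilting module $\nabla_{(2p-b)q}\otimes\nabla_2^{\otimes f}$. Since $2p-b\ge3$, the
factors $\nabla_M$ of the latter have $M>2q\ge t$. As $X$ is $t$-large, both terms of this
resolution are $t$-large.
\end{proof}

\noindent{\it Proof of Proposition~\ref{rows}.}
Put $w=2r-3$, so that $n=2(n-rq+1)+w$. We shall prove:
\begin{equation}\label{large}
T_J\ \text{is $(w-j+1)$-large whenever }j=|J|\le w.
\end{equation}
This implies the Proposition. Indeed, suppose that $\nabla(\lambda)$ is a factor of $T$ with
$\lambda_2\ge n-rq+1$, and put $j=n-\lambda_1-\lambda_2$. Then
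\[
1\le\lambda_1-\lambda_2+1=n-j-2\lambda_2+1\le w-j+1.
\]
In particular $j\le w$. For $|J|=j$, the module $\nabla(\lambda)_J=(Z_2)_J$ is a nonzero sum
of copies of $\nabla_{\lambda_1-\lambda_2+1}$. This contradicts \eqref{large}.

If $r=1$, then \eqref{large} is vacuous. So let $r\ge2$. Then either $q\ge4$, or $q=3$ and
$w=1$. In both cases $n\ge3w-2$, so Lemma~\ref{vanish} applies for $j\le w$.

We prove \eqref{large} by induction on $j$. Put $t=w-j+1$ and $C=C_J(T)$, and note that
$1\le t\le2q$. The module $C^i$ is a summand of a sum of copies of
$\nabla_2^{\otimes(n-j+2i)}$. So it is tilting, and its factors $\nabla_N$ satisfy
\[
N\le n+w+1=2rq-1<(2p-2)q.
\]
By the induction hypothesis and \eqref{pieri}, $C^1$ is $t$-large (it is zero if $j=0$).

\begin{Claim}
There is an $SL_2$-endomorphism $\theta$ of $T_J=C^0$ with the following properties.
Its image consists of $U_2$-invariant vectors, and does not contain $v_1^{\otimes n}$.
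Moreover $1-\theta$ factors through a $t$-large tilting module $H$.
\end{Claim}

\begin{proof}[Proof of Claim]
For an $SL_2$-module $X$ let $O_NX$ be the largest submodule all of whose weights are less
than $N$. If $X$ has a good filtration, then $O_NX/O_{N-1}X$ is naturally isomorphic to
$\nabla_N\otimes\Hom(\Delta_N,X)$ (cf. \cite[II.4.16 and II.A]{J}). Thus $C$ is filtered by
the subcomplexes $O_NC$, with quotients $\nabla_N\otimes M_N$, where $M_N=\Hom(\Delta_N,C)$
is a complex of vector spaces.

Put $N_0=n+1-3j$. By (T1) and (T2), a good filtration of $T$ induces a filtration of $M_N$
whose quotients are the complexes of Lemma~\ref{vanish}. Hence $H^i(M_N)=0$ if $i\ge1$ and
$N<N_0+4i$. It follows that $C'=O_{N_0-1}C$ has cohomology only in degree $0$, and that
$H^0(C')$ has a good filtration. It also follows that $C/C'$ is an iterated extension of
objects $\nabla_N[-i]$ with $0\le i\le j$ and $N\ge N_0+4i$.

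For such a pair $(N,i)$ put $u=w-j=t-1$ and $l=j-i$. Since $n+1=(w+3)q-w-1$, we have
\[
N_0+4i=(i+2)q+u(q-1)+(q-1)+l(q-4)\ge(i+2)q+u.
\]
Here we used that $l\le1$ when $q=3$. Therefore
\[
(\lfloor N/q\rfloor-i-1)q\ge(1+\lfloor u/q\rfloor)q\ge u+1=t.
\]
By Lemma~\ref{sl2}, $C/C'\in\DD_t$.

Take a finite tilting resolution $R_\bullet\to H^0(C')$. The complex
\[
\cdots\to R_1\to R_0\stackrel{\epsilon}{\longrightarrow}C^0
\stackrel{\partial}{\longrightarrow}C^1\to\cdots
\]
is quasi-isomorphic to $C/C'$. By (T4) it is homotopy equivalent to a bounded complex of
tilting modules $E^\bullet$ with $E^0$ $t$-large. In degree $0$ this gives
\[
1=\beta\alpha+\epsilon h+h'\partial,
\]
with maps $\alpha:C^0\to E^0$, $\beta:E^0\to C^0$, $h:C^0\to R_0$ and $h':C^1\to C^0$. Put
$\theta=\epsilon h$ and $H=E^0\oplus C^1$.

The image of $\theta$ lies in $H^0(C')$, so it is killed by the $E_{ab}$ with $a\le2<b$. The
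higher divided powers of these operators kill all of $T_J$, because the weights of $T$ have
nonnegative coordinates. So the image is $U_2$-invariant. Finally, $v_1^{\otimes n}$ belongs
to $T_J$ only if $j=0$, and then all weights of $C'$ are less than $n$.
\end{proof}

We now deduce \eqref{large} from the indecomposability of $T$. Let
$L=SL(V')\times GL(V'')$, and let $T^{(j)}$ be the part of $T$ of level $j$. It is a summand
of a sum of copies of $V'^{\otimes(n-j)}\otimes V''^{\otimes j}$. So it is a direct sum of
indecomposable tilting $L$-modules $B\otimes Q$, where $B$ is an $SL_2$-module and $Q$ is a
summand of $V''^{\otimes j}$. Suppose that $T_J$ is not $t$-large. Then for one of these
summands $W=B\otimes Q$, the module $B$ is not $t$-large. Choose $L$-maps
$\iota:W\to T^{(j)}$ and $\rho:T^{(j)}\to W$ with $\rho\iota=1$.

The $GL(V'')$-module $V''^{\otimes j}$ is generated by $\bigotimes_{b\in J}v_b$, and it
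represents the corresponding weight space on polynomial modules of degree $j$
(\cite[\S6]{G}). Thus there is a bijection, natural in the $SL_2$-module $X$,
\[
\Hom_L(X\otimes V''^{\otimes j},T^{(j)})=\Hom_{SL_2}(X,T_J).
\]
Extend $\iota$ to $B\otimes V''^{\otimes j}$, compose the corresponding map $B\to T_J$ with
$\theta$, pass back through the bijection, and restrict to $W$. We obtain an $L$-map
$\iota':W\to T^{(j)}$. Its image is $U_2$-invariant, since $L$ normalizes $U_2$. The
difference $\iota-\iota'$ factors through $H\otimes V''^{\otimes j}$.

By (T3) we can apply the same construction to the contravariant dual of $\rho$ and dualize
back. We obtain $\rho':T^{(j)}\to W$ such that $\rho-\rho'$ factors through
$H\otimes V''^{\otimes j}$. Extended by zero on the other levels, $\rho'$ is invariant under
the transpose of $U_2$.

The module $H\otimes V''^{\otimes j}$ is $t$-large, so it has no summand isomorphic to $W$.
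Hence $1-\rho'\iota'$ lies in the radical of the local ring $\operatorname{End}_L(W)$, and
$\rho'\iota'$ is invertible. Let $x$ span the highest weight space of $W$, and let $x^*$ be
the linear form with $x^*(x)=1$ which kills the other weight spaces. Then $\iota'(x)$ is
fixed by the upper unitriangular subgroup of $G$. The form $x^*\rho'$ is fixed by the lower
unitriangular subgroup, and $x^*\rho'\iota'(x)\ne0$.

Let $\lambda$ be the weight of $\iota'(x)$. We have found maps
$\Delta(\lambda)\to T\to\nabla(\lambda)$ whose composite is nonzero in weight $\lambda$. By
(T1) and (T3), the first extends to $T(\lambda)\to T$ and the second lifts to
$T\to T(\lambda)$. The resulting endomorphism of $T(\lambda)$ is nonzero on the highest
weight line. It is not nilpotent, so it is invertible. As $T$ is indecomposable,
$\lambda=(n,0,\ldots,0)$. Then $j=0$, and $\iota'(x)$ is a nonzero multiple of
$v_1^{\otimes n}$ lying in the image of $\theta$. This contradicts the Claim. So
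\eqref{large} holds, and the Proposition is proved. \qed

\vspace{2mm}

\noindent{\it Proof of Theorem~\ref{main}.}
Suppose first that $p>0$, $d=rq$ with $1\le r\le p-1$, and $n=\mu_p(d)$. We may assume that
$k$ is algebraically closed. We now use the complexes $C_J$ for $s=1$, and we take
$2,\ldots,n+2$ as the pigeons.

The space $(V^{\otimes n})_J$ has a basis indexed by the injections $\pi:J\to[n]$: put $v_b$
in position $\pi(b)$, and $v_1$ in the remaining positions. The operator $E_{1b}$ restricts
$\pi$ to $J\setminus\{b\}$. So a $d$-design is the same thing as a family of vectors
$c_J\in(V^{\otimes n})_J$, $|J|\le d$, with
\[
c_\emptyset=v_1^{\otimes n},\qquad E_{1b}\,c_J=c_{J\setminus\{b\}}\quad(b\in J).
\]
We construct $c_J\in T_J$ by induction on $|J|$. The vectors $c_{J\setminus\{b\}}$ already
chosen form a cocycle in $C^1_J(T)$. By Proposition~\ref{rows}, every factor
$\nabla(\lambda)$ of $T$ satisfies $|J|\le d\le n-\lambda_2$. So
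$H^1(C_J(\nabla(\lambda)))=0$ by Lemma~\ref{cell}. Hence $H^1(C_J(T))=0$, and $c_J$ exists.
By Theorem~\ref{design} (a),
\begin{equation}\label{block}
e^{rq}\ne0\quad\text{in }A_{\mu_p(rq)}.
\end{equation}

Now let $k$ be arbitrary. Dividing the letters into two groups gives a homomorphism
$A_{n+n'}\to A_n\otimes A_{n'}$ which sends $e$ to $e\otimes1+1\otimes e$. The component of
bidegree $(d,d')$ of the image of $e^{d+d'}$ is
\[
\binom{d+d'}{d}\,e^d\otimes e^{d'}.
\]
So $e^{d+d'}\ne0$ in $A_{n+n'}$, provided that $e^d\neq0$ in $A_n$, $e^{d'}\ne0$ in $A_{n'}$,
and the binomial coefficient is nonzero in $k$. Taking $d'=0$, we see that nonvanishing
persists when $n$ increases. Also $e\ne0$ in $A_1$.

If $p=0$, it follows that $e^d\ne0$ in $A_n$ for $n\ge d$. For $n<d$ every word of length $d$
has a repeated letter, so $e^d=0$. If $p>0$, write $d$ as the sum of the numbers $d_ip^i$,
$i\ge1$, and of $d_0$ ones. No carries occur in this sum, so by Lucas' theorem the binomial
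coefficients involved are prime to $p$. By \eqref{block}, $e^d\ne0$ in $A_n$ for
$n\ge\mu_p(d)$. The converse is Theorem~\ref{design} (b).

Finally, $d=D_p(n)-1$ satisfies $\mu_p(d)\le n$. By Theorem~\ref{design} (a), the
Nullstellensatz degrees are at least $D_p(n)$. Corollary~\ref{upper} gives the reverse
inequality. \qed

\begin{Example}
We conclude with some small cases.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item Let $p=2$, $n=2$ and $m=3$. For $i\ne j$ we have
\[
1+x_{i1}+x_{j1}=x_{i1}x_{j1}+(1+x_{i1})(1+x_{j1}).
\]
Modulo multiples of degree $2$ of the linear members of $\PHP^3_2$, the right side is
$x_{i1}x_{j1}+x_{i2}x_{j2}$. The sum of the left sides over the three pairs $\{i,j\}$ is $1$.
This is a refutation of degree $2=D_2(2)$. In every other characteristic degree $3$ is
needed.

\item Let $p=3$ and $d=6$. The class $\xi_1\eta_1\in H^3(\Ga,k)$ excludes a $6$-design with
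$8$ holes. The product of two $3$-designs gives one with $10$ holes. Proposition~\ref{rows}
closes the gap by giving one with $9$ holes. Thus $D_3(8)=6$, while $D_3(9)=7$.

\item The first values of $D_p(n)$ are as follows. Note that they are not monotone in $p$.
\[
\begin{array}{c|cccccccccccccc}
n&1&2&3&4&5&6&7&8&9&10&11&12&13&14\\ \hline
p=2&2&2&3&4&4&4&5&6&6&7&8&8&8&8\\
p=3&2&3&3&3&4&5&6&6&7&8&9&9&9&9\\
p=5&2&3&4&5&5&5&5&5&6&7&8&9&10&10\\
p=0&2&3&4&5&6&7&8&9&10&11&12&13&14&15
\end{array}
\]
\end{enumerate}
\end{Example}

\end{document}
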